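# Exact ground-state lattices of multiquantum vortices in two-species Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rapidly rotating two-species Bose–Einstein condensates with an integer mass ratio $\rho$ and attractive interspecies interaction. For $\rho=2,3,4,5$ we prove that the ground state in the lowest Landau level is a triangular lattice of $\rho$-quantum vortices in the heavy species, centered on the single-quantum vortices of the light species. This holds when the attraction is weak and the heavy species is sufficiently dilute. No lattice ansatz is made, and the conditions do not depend on the size of the system. The proof takes as input the recent solution of the one-component Abrikosov problem.

## I. INTRODUCTION

A rotating superfluid carries its angular momentum in quantized vortices, whose areal density is $m\Omega/\pi\hbar$ for particles of mass $m$ and rotation frequency $\Omega$ [1]. The energy of a vortex grows as the square of its winding number. The equilibrium state is therefore normally a triangular lattice of single-quantum vortices [2].

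Mixtures of unequal masses can escape this rule, because the two species need different vortex densities while an interspecies attraction pulls their cores together. Barnett *et al.* [3] studied this competition for mass ratios near one. Kuopanportti, Huhtamäki, and Möttönen [4] solved the trapped Gross–Pitaevskii equations numerically for the ratios 2, 3, and 4. For the ratio 2 and attraction close to collapse, they found a triangular lattice of two-quantum vortices. For the ratios 3 and 4 they reported only single-quantum lattices. Later numerical work found solitary multiquantum vortices [5] and further lattices in mass-imbalanced mixtures [6].

Exact results concern other cases. Mueller and Ho [7] derived the lattice energy of equal-mass mixtures in the lowest Landau level (LLL), and Luo and Wei [8] classified its minimizers within that lattice ansatz. For one component, the Gaussian Fourier certificate of OpenAI [9] has led to proofs that the triangular lattice is optimal among all LLL states [10,11], and to crystallization in a trap [12]. We know of no proof that a multiquantum lattice is the ground state of a mixture. Three questions thus remain. Is the two-quantum lattice an exact ground state, or a lattice of close vortex pairs? Does it require strong attraction? Can higher winding numbers occur?

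In this article, we answer these questions in the LLL. For each $\rho\in\{2,3,4,5\}$, we show that a triangular lattice of exactly $\rho$-quantum vortices is the ground state, unique up to symmetries, in an open region of parameters. This region contains arbitrarily weak attractions. To our knowledge, the ground-state lattices with three, four, and five quanta have not been predicted before.

Section II sets up the model and states the one-component input. Section III contains the theorem and its proof. Section IV discusses its meaning and its limits.

## II. THEORY

### A. Fast-rotation limit

We use the Gross–Pitaevskii energy of Ref. [4], with masses $m_1=\rho m_2$ and couplings $g_1,g_2>0$, $g_{12}<0$. When $\Omega$ approaches the trap frequencies and the mean-field energies are small compared with $\hbar\Omega$, each order parameter lies in its LLL, where the kinetic energy is constant [7].

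We measure area in units of $\pi\hbar/m_2\Omega$, identify the plane with $\mathbb C$, and put
$$\mathcal L_j=\{F(z)e^{-j\pi|z|^2/2}:\ F\text{ entire}\}.$$
Write $\Psi_1=\sqrt{\bar n_1}\,v$ and $\Psi_2=\sqrt{\bar n_2}\,u$, where $\bar n_j$ are the mean densities. A *state* is a pair $(u,v)\in\mathcal L_1\times\mathcal L_\rho$ whose densities have a common lattice of periods and satisfy $\langle|u|^2\rangle=\langle|v|^2\rangle=1$. Brackets denote spatial averages.

The size and shape of the period cell and the magnetic boundary phases are arbitrary. The vortex densities are $1$ and $\rho$, as the Feynman relation requires, but the positions and multiplicities of the vortices are free. Twice the interaction energy per area is
$$\mathcal E=a\langle|v|^4\rangle+b\langle|u|^4\rangle-2c\langle|u|^2|v|^2\rangle,\tag{1}$$
with $a=g_1\bar n_1^2$, $b=g_2\bar n_2^2$, and $c=|g_{12}|\bar n_1\bar n_2$.

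Let $p\wedge q=\operatorname{Im}(\bar pq)$. The magnetic translations $T_qw(z)=e^{i\pi j\,q\wedge z}w(z-q)$ act on $\mathcal L_j$. The projection $\Pi_j$ onto $\mathcal L_j$ has a kernel of modulus $je^{-j\pi|z-y|^2/2}$. On $\mathcal L_j$,
$$T_pT_q=e^{i\pi j\,p\wedge q}T_{p+q},\qquad \Pi_je^{2\pi i\,q\wedge z}=e^{-\pi|q|^2/2j}\,T_{q/j}.\tag{2}$$
We write $\|w\|_{x,r}$ for the $L^2$ norm on the disk of radius $r$ about $x$. Analyticity bounds $w\in\mathcal L_j$ and its covariant derivatives at $x$ by $C\|w\|_{x,1}$. It also makes locally bounded families precompact.

If $u$ and $v$ have entire factors $f$ and $F$, define the Wronskian
$$W(u,v)=(fF'-\rho f'F)\,e^{-(\rho+1)\pi|z|^2/2}.$$
For $u\ne0$ it vanishes identically exactly when $v$ is a multiple of $u^\rho$. The density $m$ of an element of $\mathcal L_j$ obeys $|\partial m|^2/m=\partial\bar\partial m+j\pi m$. With $n=|u|^2$, integration by parts therefore gives
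$$\int|W(u,v)|^2=\pi\rho(\rho+1)\int\Big(n+\frac{\rho+1}{4\pi\rho}\Delta n\Big)|v|^2,\tag{3}$$
for rapidly decreasing $v$ or over a common cell. This is the first Haldane pseudopotential [13] of the mixed pair.

### B. The Abrikosov lattice

Let $\zeta=e^{i\pi/3}$, and let $\Lambda=\ell(\mathbb Z+\zeta\mathbb Z)$ be the triangular lattice of cell area one. The form $N(q)=\frac{\sqrt3}2|q|^2$ takes the values $0,1,3,4,7,\dots$ on $\Lambda$, at $1,6,6,6,12,\dots$ points.

Let $U$ be the positive multiple of $\sigma(z)e^{-\pi|z|^2/2}$ with $\langle|U|^2\rangle=1$, where $\sigma$ is the Weierstrass function of $\Lambda$. For $G\in\Lambda$ we have $T_GU=\epsilon(G)U$, with $\epsilon=1$ on $2\Lambda$ and $\epsilon=-1$ elsewhere. By Eq. (2),
$$|U|^2=\sum_{G\in\Lambda}\epsilon(G)e^{-\pi|G|^2/2}e^{2\pi i\,G\wedge z}.\tag{4}$$
Put $\beta_p=\langle|U|^{2p}\rangle$. That powers of $U$ describe multiquantum lattices was noted by Lasher [14].

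Let $\mathcal G$ be the group of magnetic translations, rotations, and constant phases. The orbit $\mathcal T=\mathcal GU$ is a compact four-dimensional manifold, whose elements we call *crystals*. Its tangent space at $U$ is denoted by $\mathcal V$.

We use three facts from Cheng [11]. Let $u\in\mathcal L_1$ have a periodic density of mean one, with Fourier coefficients $n_q$.

**(a)** The Fourier transform of the measure $\mu_u=\sum_qe^{\pi|q|^2}|n_q|^2\delta_q$ is its rotation by $90^\circ$.

**(b)** There is an absolute constant $c_0>0$ such that
$$\langle|u|^4\rangle-\beta_2\ \ge\ c_0\sum_{q\ne0}\operatorname{dist}\big(N(q),\{1,2,\dots\}\big)^2|n_q|^2 .\tag{5}$$

**(c)** $\langle|u|^4\rangle=\beta_2$ only if $u\in\mathcal T$.

Fact (a) is in Secs. 2.2 and 4.3 of Ref. [11]. Fact (b) is a weakened form of Eqs. (4.2) and (4.3) there, and (c) is Theorem 6.2. That paper states (b) and (c) under a certificate hypothesis, which it derives in Proposition 4.3 from the computer-assisted estimates of Ref. [9]. We take those estimates as given, and our theorem depends on them.

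### C. Local distance from a crystal

Put $\omega(z)=(1+|z|)^{-10}$ and $\|w\|_x^2=\int\omega(z-x)|w(z)|^2d^2z$. For $w\in\mathcal L_j$,
$$|w(z)|\le C(1+|z-x|)^5\|w\|_x.$$
For bounded $u\in\mathcal L_1$ define
$$d(x)=\min_{U'\in\mathcal T}\|u-U'\|_x,\qquad D^2=\langle d^2\rangle,$$
and let $U_x$ be a minimizer. Such choices are always made measurably and covariantly under the periods. Comparison of the weights gives
$$d(x)+\|U_x-U_y\|_{x,1}\le C(1+|x-y|)^5d(y).\tag{6}$$
Constants may depend on $\rho$ and on a bound for $|u|$. They never depend on the cell or the couplings.

Let $\mathcal C_j=\{\varphi U'^{\,j}:\varphi\in\mathbb C,\ U'\in\mathcal T\}$.

**Lemma 1.** *If $w\in\mathcal L_j$ has periodic density and $f_x\in\mathcal C_j$ for every $x$, then $\langle\|w-f_x\|_x^2\rangle\le C\langle\|w-f_x\|_{x,2}^2\rangle$.*

*Proof.* The set $\mathcal C_j$ is a cone over a compact manifold, and restriction to a disk embeds it. Its tangent vectors grow at most quadratically. Hence, for $f,f'\in\mathcal C_j$,
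$$|f-f'|(z)\le C(1+|z-x|)^2\|f-f'\|_{x,1}.$$
Join $x$ to $x+y$ by at most $1+|y|$ equal steps of length at most one, through points $x_k$. Applying this inequality to consecutive points gives
$$|w-f_x|(x+y)\le C(1+|y|)^2\sum_k\|w-f_{x_k}\|_{x_k,2}.$$
The mean square over $x$ is at most $C(1+|y|)^6\langle\|w-f_x\|_{x,2}^2\rangle$. Integrate this against $\omega(y)$. ∎

## III. ANALYTICAL RESULTS

**Theorem.** *Let $\rho\in\{2,3,4,5\}$. There is a number $\delta>0$ such that, whenever*
$$g_{12}^2\le\delta\,g_1g_2\qquad\text{and}\qquad g_1\bar n_1\le\delta\,|g_{12}|\,\bar n_2,\tag{7}$$
*every state satisfies*
$$\mathcal E\ \ge\ \mathcal E_*:=a\frac{\beta_{2\rho}}{\beta_\rho^2}+b\beta_2-2c\frac{\beta_{\rho+1}}{\beta_\rho}.$$
*Equality holds if and only if $u\in\mathcal T$ and $v=e^{i\alpha}u^\rho/\sqrt{\beta_\rho}$ for some real $\alpha$. In particular, every vortex of the heavy species then carries exactly $\rho$ quanta.*

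The conditions (7) read $c^2\le\delta ab$ and $a\le\delta c$.

We first solve the problem for $v$ when $u$ is a crystal (Sec. III A). A distortion of $u$ costs an energy of order $bD^2$ (Sec. III B). Sections III C and III D show that the heavy species can recover at most an amount of order $(c^2/a)D^2$. Throughout, we write
$$V_\kappa[u]=|u|^2-\kappa\frac{|u|^{2\rho}}{\beta_\rho},\qquad\lambda_\kappa=\frac{\beta_{\rho+1}}{\beta_\rho}-\kappa\frac{\beta_{2\rho}}{\beta_\rho^2}.$$

### A. The heavy species in a perfect crystal

Let $S_G=T_{G/\rho}$ on $\mathcal L_\rho$, for $G\in\Lambda$.

**Proposition 2.** *There is $\kappa_0>0$ with the following property. For $\kappa\in\{0,\kappa_0\}$ there are finitely many operators $K_i=\sum_Gk_{i,G}S_G$, with rapidly decreasing coefficients and $K_iU^\rho=0$, such that*
$$\int(\lambda_\kappa-V_\kappa[U])|v|^2=\int\Big(\sum_i|K_iv|^2+\kappa_0|W(U,v)|^2\Big)\tag{8}$$
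*for all rapidly decreasing $v\in\mathcal L_\rho$. Conjugation by the $60^\circ$ rotation permutes the $K_i$.*

*Proof.* By Eqs. (2) and (4),
$$H:=\Pi_\rho|U|^2\Pi_\rho=\sum_G\epsilon(G)t^{N(G)}S_G,\qquad t=e^{-\pi(1+1/\rho)/\sqrt3}<0.1135 .$$
The sum $\vartheta=\sum_Gt^{N(G)}$ satisfies $\vartheta<1.7$ and $\vartheta-1-6t<0.09\,t$.

Let $\mathcal H$ be the $\rho$-dimensional space on which $T_G=\epsilon(G)^\rho$ for all $G\in\Lambda$. The Bloch fiber of quasimomentum $\theta\in\mathbb C/\Lambda$ is $T_{\theta/\rho}\mathcal H$. On it, $H$ is equivalent to the matrix
$$H(\theta)=\sum_G\epsilon(G)t^{N(G)}e^{2\pi i\,G\wedge\theta/\rho}S_G$$
acting on $\mathcal H$. Its eigenvalues lie in $(0,2)$. On $\mathcal H$ we have $\operatorname{Tr}S_G=0$ unless $G\in\rho\Lambda$.

*Step 1: the spectrum is highest at $\theta=0$.* We prove an approximate form of the Chambers relation [15]. For $0\le\lambda\le2$ expand
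$$\det(\lambda-H(\theta))=\sum_{G\in\Lambda}\alpha_Ge^{2\pi i\,G\wedge\theta}.$$
The $\alpha_G$ are real and invariant under the $60^\circ$ rotation.

To estimate $\alpha_G$, shift $\theta$ by the imaginary vector that multiplies the term $G'$ of $H(\theta)$ by $t^{-\sqrt3\,G'\cdot G}$. The coefficient of $S_{G'}$ in $\lambda-H$ then has modulus at most $t^{N(G'-G)-N(G)}$, also for $G'=0$. The character $e^{2\pi iG\wedge\theta}$ acquires the modulus $t^{-2\rho N(G)}$. Therefore
$$|\alpha_G|\le(\vartheta t^{N(G)})^\rho.\tag{9}$$

If $N(G)=1$, the shifted matrix equals $te^{2\pi iG\wedge\theta/\rho}S_G(1+X)$. Here $X=\sum_{G'\ne0}x_{G'}S_{G'}$ with $|x_{G'}|\le t^{N(G')}$. Thus $\|X\|<0.7$ and $|\operatorname{Tr}X|<0.01$.

The six nearest neighbors contribute at most $\sqrt{6\rho}\,t$ to the Hilbert–Schmidt norm of $X$ if $\rho\ge3$, and at most $\sqrt{24}\,t$ if $\rho=2$. Hence $\|X\|_{\rm HS}\le(\sqrt{30}+0.09\sqrt5)t<0.65$, and
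$$|\log\det(1+X)|\le0.01+0.65^2\sum_{k\ge2}\frac{0.7^{k-2}}k<\frac12 .$$
It follows that $\operatorname{Re}\det(1+X)>1/2$.

We have $S_G^\rho=(-1)^\rho$, and $S_G$ is conjugate to $e^{2\pi i/\rho}S_G$. Its eigenvalues are therefore all the $\rho$th roots of $(-1)^\rho$, and $\det S_G=-1$. Averaging over $\theta$ gives $\alpha_G\le-t^\rho/2$ when $N(G)=1$.

Put $s(\theta)=\sum_{N(G)=1}(1-\cos2\pi G\wedge\theta)$. Every $G$ is a nonnegative integer combination of two adjacent shortest vectors, which gives $1-\cos2\pi G\wedge\theta\le N(G)s(\theta)$. By Eq. (9), $\sum_{N(G)\ge3}N(G)|\alpha_G|<0.01\,t^\rho$. Hence
$$\det(\lambda-H(\theta))\ge\det(\lambda-H(0))+0.49\,t^\rho s(\theta).$$
So no eigenvalue of $H(\theta)$ exceeds the top eigenvalue $\lambda_*$ of $H(0)$. Taking $\lambda=\lambda_*$, we obtain
$$\lambda_*-H(\theta)\ge C^{-1}s(\theta).\tag{10}$$

*Step 2: the top eigenvector of $H(0)$ is $U^\rho$.* A basis of $\mathcal H$ consists of $U^\rho$ times the first $\rho$ of the functions $1,\wp,\wp',\wp^2,\wp\wp'$. These have distinct eigenvalues under the $60^\circ$ rotation. Thus $U^\rho$ is an eigenvector of every rotation-invariant operator on $\mathcal H$.

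Let $y_0$ be its eigenvalue for $H_1=-\sum_{N(G)=1}S_G$. Equation (3) and $W(U,U^\rho)=0$ show that
$$\sum_G\epsilon(G)\big(1-\xi N(G)\big)t^{N(G)}S_G,\qquad\xi=2\log(1/t),$$
has zero expectation in $U^\rho$. Consequently
$$y_0\ge\frac{1-\sum_{N(G)\ge3}(\xi N(G)-1)t^{N(G)}}{(\xi-1)t}>\frac{1-0.123}{0.381}>2.3 .$$
The sum and the denominator increase with $t$, so it suffices to evaluate them at $t=0.1135$.

We next locate the other eigenvalues of $H_1$. By Eq. (2), a closed lattice walk of signed area $\mathcal A$ contributes a phase $e^{2\pi i\mathcal A/\rho}$ to the trace of a power of $-H_1$. For $k\le\rho$, the only other walks that contribute are the six straight ones of length $\rho$. Thus $\rho^{-1}\operatorname{Tr}H_1^k=w_k+6\delta_{k\rho}$, where, with $\phi=\pi/\rho$,
$$w_1=0,\quad w_2=6,\quad w_3=-12\cos\phi,$$
$$w_4=66+24\cos2\phi,\quad w_5=-300\cos\phi-60\cos3\phi .$$
The numbers 12, 24, and 60 count the walks around triangles, rhombi, and trapezoids. Newton's identities give the characteristic polynomials:

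| $\rho$ | $\det(y-H_1)$ | value at $y=2$ |
|---|---|---|
| 2 | $y^2-12$ | $-8$ |
| 3 | $y^3-9y$ | $-10$ |
| 4 | $y^4-12y^2+8\sqrt2\,y$ | $16\sqrt2-32$ |
| 5 | $y^5-15y^3+5(1+\sqrt5)y^2+\frac{15}2(5-\sqrt5)y+9-15\sqrt5$ | $16-10\sqrt5$ |

All four values are negative, so an odd number of eigenvalues exceed 2. Since $\operatorname{Tr}H_1=0$, three such eigenvalues would require $\rho\ge4$ and $\operatorname{Tr}H_1^2>12+36/(\rho-3)\ge30$. This contradicts $\operatorname{Tr}H_1^2=6\rho$. Hence $y_0$ is the only eigenvalue above 2.

Finally, $\|H(0)-1-tH_1\|<0.09\,t$. So $H(0)$ exceeds $1+2.21t$ on $U^\rho$ and is below $1+2.09t$ on its orthogonal complement. Thus $\lambda_*=\lambda_0$ is simple, with eigenvector $U^\rho$.

*Step 3: the sum of squares.* Let $B$ be the operator of the quadratic form
$$\int(\lambda_\kappa-V_\kappa[U])|v|^2-\kappa_0\int|W(U,v)|^2.$$
For small $\kappa_0$, its Bloch matrix is $C^2$-close to $\lambda_0-H(\theta)$. By rotation invariance, $B(0)U^\rho=0$ and the lowest band is even in $\theta$. Equation (10) then shows that $B(\theta)>0$ for $\theta\notin\Lambda$, and that the lowest band has a simple, nondegenerate zero at $\theta=0$.

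Near $\theta=0$, let $P$ be the projection onto this band. By the Morse lemma its eigenvalue is $|\varphi(\theta)|^2$ for a smooth complex function $\varphi$. Choose smooth cutoffs with $\chi_0^2+\chi_1^2=1$, where $\chi_0$ is supported near $0$ and $\chi_1$ vanishes near $0$. Then $B=\sum K_i^*K_i$ for the three matrices
$$\chi_1\sqrt B,\qquad\chi_0\sqrt{B(1-P)},\qquad\chi_0\varphi P.$$
They are smooth in $\theta$ and annihilate $U^\rho$ at $\theta=0$. Expansion in the basis $S_G$, $G\in\Lambda/\rho\Lambda$, followed by Fourier expansion in $\theta$, gives rapidly decreasing coefficients. Replace each $K_i$ by its six rotated copies divided by $\sqrt6$. ∎

### B. Rigidity of the light species

**Proposition 3.** *If $u\in\mathcal L_1$ has periodic density of mean one and $|u|\le K$, then $D^2\le C(\langle|u|^4\rangle-\beta_2)$.*

One-component rigidity results of this kind appear in Refs. [11,12], and we claim no priority for this step. We prove the form that we need, which is linear in the excess and uniform in the cell.

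Let $\psi*$ denote the Fourier multiplier
$$\hat\psi(q)=e^{-N(q)}\frac{\sin\pi N(q)}{N(q)}.$$
It is a Schwartz function whose zeros are simple and lie at $N=1,2,\dots$. Equation (5) gives
$$\big\langle|\psi*(|u|^2-1)|^2\big\rangle\le C\big(\langle|u|^4\rangle-\beta_2\big).\tag{11}$$

For polynomially bounded $u,w\in\mathcal L_1$, the overlap $(u,T_qw)=\int\bar u\,T_qw$ is a tempered distribution in $q$. By Eq. (2), $e^{-\pi|q|^2/2}(u,T_qw)$ is the Fourier transform of $\bar uw$. Identities for overlaps extend from $L^2$ by truncation and projection.

**Lemma 4.** *If $u\in\mathcal L_1$ is bounded and $\psi*(|u|^2-1)=0$, then $u\in\mathcal T$.*

*Proof.* Let $A(q)=(u,T_qu)$. The hypothesis gives $e^{2\pi iN}A=A$, and $A=\delta_0$ near the origin. Put $F(q,p)=A(q+p/2)\overline{A(q-p/2)}$. Moyal's identity [16] and Eq. (2) give
$$F(q,p)=\int e^{2\pi i\,q\wedge q'}F(q',p)\,d^2q'.$$
Now $N(q+p/2)-N(q-p/2)=\sqrt3\,q\cdot p$, so $F$ is unchanged by multiplication by $e^{2\pi i\sqrt3\,q\cdot p}$. It is therefore also unchanged by the shift $q\mapsto q+i\sqrt3\,p$.

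Hence, if $q_1,q_2\in\operatorname{supp}A$, all the points $q_1+ik\sqrt3(q_1-q_2)$, $k\in\mathbb Z$, lie in $\operatorname{supp}A$. At these points $N$ is an integer. Its second difference in $k$ gives $6N(q_1-q_2)\in\mathbb Z$.

By polarization, $6N$ is integer-valued on the group generated by $\operatorname{supp}A$, which is thus discrete. A bounded function with spectrum in a discrete subgroup is periodic. So $|u|^2$ is periodic, with mean one.

Let $\Phi(\tau)=\int e^{2\pi i\tau N}d(\mu_u-\mu_U)$ for $\operatorname{Im}\tau>0$. This function has period one and vanishes at $i\infty$. Fact (a) gives $\Phi(-1/3\tau)=-i\sqrt3\,\tau\,\Phi(\tau)$. Thus $\Phi^2$ is a cusp form of weight two for $\Gamma_0(3)$. This group has genus zero, so $\Phi=0$. At $\tau=i/\sqrt3$ this says $\langle|u|^4\rangle=\beta_2$, and fact (c) applies. ∎

**Lemma 5.** *If $w\in\mathcal L_1$ is polynomially bounded and $\psi*\operatorname{Re}(\bar Uw)=0$, then $w\in\mathcal V$.*

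*Proof.* Let $A(q)=(U,T_qw)$ and $A^\sharp(q)=\overline{A(-q)}$. Since $A(q+G)=\epsilon(G)e^{-i\pi G\wedge q}A(q)$, the hypothesis reads
$$\hat\psi(q+G)\big[e^{-i\pi G\wedge q}A(q)+e^{i\pi G\wedge q}A^\sharp(q)\big]=0\quad(G\in\Lambda).\tag{12}$$

Fix $\theta\notin\Lambda$, and call $G$ *free* if $N(\theta+G)\notin\mathbb Z$. If two free vectors satisfy $(G-G')\wedge\theta\notin\mathbb Z$, Eq. (12) gives $A=0$ near $\theta$. We show that such a pair exists.

Otherwise the free vectors lie in one coset of the proper subgroup $\Lambda_1=\{G:G\wedge\theta\in\mathbb Z\}$. The other vectors lie in one coset of $\Lambda_2=\{G:\sqrt3\,G\cdot\theta\in\mathbb Z\}$. There are two cases.

- If $\Lambda_2=\Lambda$, then $\theta$ is the center of a lattice triangle, and $N(\theta+G)\in\frac13+\mathbb Z$.
- If $\Lambda_2\neq\Lambda$, two cosets can cover $\Lambda$ only if $\Lambda_1$ has index two. Then $2\theta\in\Lambda\setminus2\Lambda$, and $4N(\theta+G)$ is odd.

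In both cases every vector is free, which contradicts $\Lambda_1\ne\Lambda$.

So $A$ is supported on $\Lambda$ and is determined by its part at the origin. There, Eq. (12) with $G=0$ gives $A^\sharp=-A$. For $N(G)=1$ it then gives
$$(2G\cdot q+|q|^2)(G\wedge q)A=0.$$
The leading terms $(G\cdot q)(G\wedge q)$ span the harmonic quadratic polynomials. The quotient by the ideal they generate has the basis $1,\operatorname{Re}q,\operatorname{Im}q,|q|^2$.

The solutions therefore have complex dimension at most four, and real dimension at most four when $A^\sharp=-A$. The map $w\mapsto A$ is injective, and the four-dimensional space $\mathcal V$ consists of solutions. ∎

*Proof of Proposition 3.* Let $d_1(x)=\min_{U'\in\mathcal T}\|u-U'\|_{x,2}$. We claim that for every $\eta>0$ there is $C_\eta$ such that, for all $u\in\mathcal L_1$ with $|u|\le K$,
$$d_1(x)\le\eta\,d(x)+C_\eta\|\psi*(|u|^2-1)\|_x.\tag{13}$$
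Otherwise there is a sequence $u_k$ violating this at $x=0$, with $C_\eta=k$. Let $d_k$ and $U_k$ be its distances and nearest crystals at $0$. Since $d_1\le Cd$, we have $\|\psi*(|u_k|^2-1)\|_0=o(d_k)$.

If $d_k$ does not tend to zero, a subsequence converges to a function outside $\mathcal T$, which contradicts Lemma 4.

If $d_k\to0$, the functions $(u_k-U_k)/d_k$ are bounded by $C(1+|z|)^5$. Along a subsequence they converge locally uniformly, and $U_k$ converges in $\mathcal T$. By Lemma 5 and symmetry, the limit is tangent to $\mathcal T$. Moving $U_k$ along this tangent vector gives $d_1(0)=o(d_k)$, again a contradiction.

Lemma 1 gives $D^2\le C\langle d_1^2\rangle$. Square Eq. (13), average, choose $\eta$ small, and use Eq. (11). ∎

### C. Moments of the density

Pointwise, $|u|^{2p}$ differs from its crystal value at first order in $d$. We show that this first-order term cancels on average. Cancellations of this type are familiar from proofs of atomic crystallization [17].

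**Proposition 6.** *Under the assumptions of Proposition 3, $|\langle|u|^{2p}\rangle-\beta_p|\le C_pD^2$ for every integer $p\ge2$.*

*Proof.* Fix a small $\eta>0$, and let $z_0$ be a zero of $u$ with $d(z_0)<\eta$. By Rouché's theorem, the zeros near $z_0$ are simple and lie within $Cd(z_0)$ of those of $U_{z_0}$. So $z_0$ has six neighbors. For each neighbor $z_1$, call $s=(z_0,z_1)$ a *bond*.

A unique element of $\mathcal G$ moves $z_0$ to $0$, moves $z_1$ to the positive real axis, and makes the $z$-derivative at $0$ positive. Write the transformed function as $U+w_s$. Then $w_s=O(d(z_0))$ on every fixed disk.

Let $\sum'$ be the sum over the bonds of one cell, divided by six times its area. The points $z_0$ are uniformly separated, so Eq. (6) gives $\sum'd(z_0)^2\le CD^2$. Put $m=\sum'w_s$.

*Step 1: $m$ is almost invariant.* Consider two moves: turning a bond to the next neighbor of $z_0$, and reversing it. For $U$ itself, they correspond to elements $\gamma_1,\gamma_2\in\mathcal G$ that generate its stabilizer $\Gamma$. If move $i$ takes $s$ to a bond $s'$, then $U+w_{s'}=g\gamma_i(U+w_s)$, with $g$ within $Cd(z_0)$ of the identity. Hence
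$$w_{s'}\in\gamma_iw_s+\mathcal V+O(d(z_0)^2).$$
The first move permutes the bonds. The second permutes all except those with $d(z_1)\ge\eta$. These have $d(z_0)\ge\eta/C$, so their total weight is $O(D^2)$. Summation gives, for each fixed $\gamma\in\Gamma$ and on each fixed disk,
$$\gamma m-m\in\mathcal V+O(D^2).\tag{14}$$

*Step 2: $m\in\mathbb RU+\mathcal V+O(D^2)$ on the disk $|z|<2$.* Suppose that this fails along a sequence of functions $u$. Subtract from $m$ its real orthogonal projection onto $\mathbb RU+\mathcal V$ on this disk, and normalize the rest. The resulting functions satisfy Eq. (14) with errors tending to zero.

For the six shortest translations, the terms in $\mathcal V$ are bounded, because they are determined on the overlap of the disk with its translate. Iterating these translations bounds the functions on every disk. A subsequence therefore converges to some $m_\infty\notin\mathbb RU+\mathcal V$ with $\gamma m_\infty-m_\infty\in\mathcal V$ for all $\gamma\in\Gamma$.

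Averaging over the six rotations changes $m_\infty$ by an element of $\mathcal V$. We may thus assume that $M=m_\infty/U$ satisfies $M(\zeta z)=M(z)$. This function is meromorphic, with at most simple poles on $\Lambda$. Let $Z=\sigma'/\sigma$, so that $Z(z+G)=Z(z)+\pi\bar G$. Writing out the elements of $\mathcal V/U$, we have
$$M(z+G)-M(z)=i\phi_G+h_GZ-\pi\bar h_Gz+i\tau_GzZ,$$
with $\phi_G,\tau_G\in\mathbb R$ and $h_G\in\mathbb C$.

The residues $r$ of $M$ obey $r(G'+G)-r(G')=h_G+i\tau_GG'$. Second differences give $\tau_GG'=\tau_{G'}G$, so $\tau_G=0$. Rotation invariance gives $r(0)=0$ and $r(\zeta G)=\zeta r(G)$. Hence $r(G)=h_G=\alpha G$ for some $\alpha\in\mathbb C$.

The function $M-\alpha zZ$ is then entire, and its increment under $G$ is $-2\pi(\operatorname{Re}\alpha)\bar Gz+\text{const}$. Its second derivative is periodic and therefore constant, so the slope of the increment is also proportional to $G$. This forces $\operatorname{Re}\alpha=0$. The function is then affine and rotation invariant, hence constant. Thus $m_\infty\in\mathbb RU+\mathcal V$, a contradiction.

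*Step 3: the moments.* For $w$ near $U$ and $p\ge0$, let $I_p(w)$ be the integral of $|w|^{2p}$ over the triangle formed by the zeros of $w$ near $0$, $\ell$, and $\zeta\ell$. This function is smooth, locally $\mathcal G$-invariant, and homogeneous of degree $2p$. Thus $I_p(U)=\beta_p/2$, and its derivative at $U$ vanishes on $\mathcal V$ and equals $p\beta_p$ on $U$.

The triangles of the bonds cover the set $\{d<\eta/C\}$ exactly three times, and the rest of the plane boundedly often. That rest has area fraction $O(D^2)$. Write $m\in\nu_1U+\mathcal V+O(D^2)$ and $\nu_0=\sum'1$. Taylor expansion gives
$$\langle|u|^{2p}\rangle=2{\sum}'I_p(U+w_s)+O(D^2)=\beta_p(\nu_0+2p\nu_1)+O(D^2).$$
The cases $p=0$ and $p=1$ give $\nu_0=1+O(D^2)$ and $\nu_1=O(D^2)$. ∎

### D. The heavy species in an imperfect crystal

Let $Y^2=\big\langle(|v|^2-|u|^{2\rho}/\beta_\rho)^2\big\rangle$.

**Proposition 7.** *For every state with $|u|\le K$ and every $\kappa\in[0,\kappa_0]$,*
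$$\langle(\lambda_\kappa-V_\kappa[u])|v|^2\rangle\ge\tfrac12\kappa_0\langle|W(u,v)|^2\rangle-C(D^2+DY).$$

*Proof.* The left side is affine in $\kappa$, so we may take $\kappa\in\{0,\kappa_0\}$. We drop this index. The idea is to apply Eq. (8) at each point $x$ with the nearest crystal $U_x$.

*Step 1: localization.* For $U'=gU$, conjugate the $K_i$ by $g$. Let $Q^x_{U'}(v,v')$ be the sesquilinear form of the resulting right-hand integrand in Eq. (8), evaluated at $x$. It does not depend on the choice of $g$, since $\Gamma$ permutes the $K_i$. Put
$$q^x_{U'}(v,v')=(\lambda-V[U'])(x)\,\overline{v(x)}v'(x)-Q^x_{U'}(v,v').$$
For each $k$, the rapid decay of the coefficients gives
$$|q^x_{U'}(v,v')|\le C_k[v]_{x,k}[v']_{x,k},\qquad[v]_{x,k}=\sup_z\frac{|v(z)|}{(1+|z-x|)^k}.$$
The difference $q^x_{U'}-q^x_{U''}$ obeys the same bound with the extra factor $\|U'-U''\|_{x,1}$. Indeed, moving the crystal changes only the phase and direction of each translation $S_G$, at a rate polynomial in $|G|$.

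Let $e_y$ be the Gaussian kernel of $\Pi_\rho$, so that $v=\int v(y)e_y\,d^2y$. Equation (8) gives $\int q^x_{U_y}(e_y,v')\,d^2x=0$. Insert the expansion of $v$ into the first argument of $q^x_{U_x}(v,v)$, and exchange $x$ and $y$ using periodicity. This yields the exact identity
$$\langle(\lambda-V[u])|v|^2\rangle=\langle Q^x_{U_x}(v,v)\rangle+\langle R_y(v,v)\rangle,\tag{15}$$
where
$$R_y(v,v')=\overline{v(y)}\Big[\int(q^x_{U_x}-q^x_{U_y})(e_y,v')\,d^2x+(V[U_y]-V[u])(y)\,v'(y)\Big].$$
Equation (6) and the bounds above, with $k=13$, give
$$|R_y(v,v')|\le Cd(y)\|v\|_y\|v'\|_y.\tag{16}$$
Also, $|W(U_x,v)-W(u,v)|\le Cd(x)\|v\|_x$ within distance 4 of $x$. Hence
$$\langle Q^x_{U_x}(v,v)\rangle\ge\tfrac34\kappa_0\langle|W(u,v)|^2\rangle-C\langle d^2\|v\|_x^2\rangle.\tag{17}$$

*Step 2: $v$ is locally close to a multiple of $U_x^\rho$.* Some circle about $x$, of radius between 2 and 3, stays a fixed distance from the zeros of $U_x$. On it, $(v/U_x^\rho)'=W(U_x,v)/U_x^{\rho+1}$. Integration along this circle and the maximum principle give
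$$\min_\varphi\|v-\varphi U_x^\rho\|_{x,2}\le C\|W(U_x,v)\|_{x,4}.$$
Choose $\varphi_y$ with $\|\varphi_yU_y^\rho\|_y=\|v\|_y$ and with the best phase, and put $r_y=v-\varphi_yU_y^\rho$. Then $\|r_y\|_y\le2\min_\varphi\|v-\varphi U_y^\rho\|_y$. Lemma 1 gives
$$\langle\|r_y\|_y^2\rangle\le C\langle|W(u,v)|^2\rangle+C\langle d^2\|v\|_y^2\rangle.\tag{18}$$

Let $h(y)=\operatorname{Re}R_y(U_y^\rho,U_y^\rho)$, so that $|h|\le Cd$. By Eq. (16),
$$\operatorname{Re}R_y(v,v)=|\varphi_y|^2h(y)+O(d\,\|v\|_y\|r_y\|_y).$$
Equations (15), (17), and (18) and Young's inequality now give
$$\langle(\lambda-V[u])|v|^2\rangle\ge\tfrac12\kappa_0\langle|W(u,v)|^2\rangle+\langle|\varphi|^2h\rangle-C\langle d^2\|v\|_y^2\rangle.\tag{19}$$

*Step 3: the error terms.* Put $J=\omega*\big||v|^2-|u|^{2\rho}/\beta_\rho\big|$, so that $\langle J^2\rangle\le CY^2$. The boundedness of $u$ gives $\|u^\rho-U_y^\rho\|_y\le Cd(y)$ and $d\le C$. Therefore
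$$\|v\|_y^2\le C+J,\qquad\big||\varphi_y|^2-1/\beta_\rho\big|\le C(J+d).$$
The last two terms of Eq. (19) thus equal $\langle h\rangle/\beta_\rho+O(D^2+DY)$.

To find $\langle h\rangle$, apply Eq. (15) to $u^\rho$ in place of $v$. The left side is $O(D^2)$ by Proposition 6 and the definition of $\lambda_\kappa$. The first term on the right is $O(D^2)$, because $Q^x_{U_x}$ annihilates $U_x^\rho$. The second has real part $\langle h\rangle+O(D^2)$ by Eq. (16). Hence $\langle h\rangle=O(D^2)$. ∎

### E. Proof of the theorem

Fix a cell and boundary phases. The states then form a compact set, so it suffices to show that a minimizer with $\mathcal E\le\mathcal E_*$ has the stated form. Put $\mathcal X=\langle|u|^4\rangle-\beta_2\ge0$ and $n=|u|^2$. For $\delta\le1$ we have $a\le c\le c^2/a\le\delta b$.

*Step 1: $u$ is uniformly bounded.* Choose a nonnegative Schwartz function $\chi$ of integral one, positive on the closed unit disk, with Fourier support in $\{N\le1/2\}$. Then $n\le C\chi*n$, and Eq. (5) gives $\langle(\chi*n-1)^2\rangle\le C\mathcal X$. Hence
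$$2c\langle n|v|^2\rangle\le Cc+\tfrac12a\langle|v|^4\rangle+C(c^2/a)\mathcal X.$$
For small $\delta$, the inequality $\mathcal E\le\mathcal E_*$ then implies $a\langle|v|^4\rangle+b\mathcal X\le Cc$. The multipliers in the Euler–Lagrange equations
$$\Pi_\rho[(a|v|^2-c|u|^2)v]=\mu_1v,\qquad\Pi_1[(b|u|^2-c|v|^2)u]=\mu_2u$$
therefore satisfy $\mu_1\le Cc$ and $\mu_2\le Cb$.

Test these equations with $\varpi v$ and $\varpi u$, where $\varpi(z)=e^{-\eta|z-x|}$ and $0<\eta<1$. The Gaussian kernel gives, for $w\in\mathcal L_j$,
$$|\Pi_j(\varpi w)-\varpi w|\le C\eta\,\varpi\,\big(e^{-|\cdot|^2}*|w|\big).$$
Adding the two equations and using Hölder's inequality, we obtain
$$(1-\sqrt\delta-C\eta)\int\varpi\,(a|v|^4+b|u|^4)\le C\int\varpi\,(c|v|^2+b|u|^2).$$
Fix a small $\eta$. Since $c^2/a\le b$, Young's inequality gives $\int\varpi|u|^4\le C$. Thus $|u(x)|\le K$, where $K$ is independent of $x$, the cell, the couplings, and small $\delta$.

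*Step 2: the energy comparison.* Take $\delta\le\kappa_0$ and $\kappa=a/c$. Completing the square in Eq. (1) gives
$$\mathcal E-\mathcal E_*=b\mathcal X+aY^2+2c\langle(\lambda_\kappa-V_\kappa[u])|v|^2\rangle-a\,\frac{\langle|u|^{4\rho}\rangle-\beta_{2\rho}}{\beta_\rho^2}.$$
Apply Propositions 3, 6, and 7, together with $CcDY\le\frac12aY^2+C'(c^2/a)D^2$. The result is
$$\mathcal E-\mathcal E_*\ge b\,(C_1^{-1}-C_2\delta)D^2+\tfrac12aY^2+c\kappa_0\langle|W(u,v)|^2\rangle,$$
with $C_1,C_2$ depending only on $\rho$.

Choose $\delta<1/(C_1C_2)$. Then $\mathcal E\le\mathcal E_*$ forces $D=0$ and $W(u,v)=0$. That is, $u\in\mathcal T$ and $v=e^{i\alpha}u^\rho/\sqrt{\beta_\rho}$. Every such pair has energy $\mathcal E_*$. ∎

## IV. DISCUSSION

We have shown that triangular lattices of two-, three-, four-, and five-quantum vortices are exact LLL ground states of attractive two-species condensates. The competitors include vortex pairs, square lattices, polycrystals, and phase-separated states in cells of any size. The energy bound also holds for bounded nonperiodic pairs with well-defined averages. Cutting such a pair to a square of integer side $R$, continuing it periodically, and projecting changes the averages over the square by $O(1/R)$.

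The mechanism does not need strong attraction. A dilute heavy species occupies the lowest Bloch state in the attractive potential of the light crystal. Sixfold symmetry forces this state to be $U^\rho$, so the cores merge exactly. For any nonzero attraction obeying the first condition in Eq. (7), the second is met by lowering the heavy density. This region differs from the one explored in Ref. [4], where the populations are equal and the two-quantum lattice appears near collapse.

The result has definite limits. The constant $\delta$ comes from compactness arguments, and we have no numerical value for it. The theorem concerns the homogeneous LLL model at exactly integer mass ratios. It does not establish the trapped states or the square lattices of Ref. [4]. We also make no claim for $\rho\ge6$. There $U^\rho$ and $U^\rho\wp^3$ have the same rotational symmetry, so symmetry no longer prevents the cores from splitting.

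Natural next steps are to estimate the phase boundary, to include higher Landau levels, and to treat nearly integer ratios such as that of ${}^{87}$Rb and ${}^{41}$K.

## References

[1] R. P. Feynman, Prog. Low Temp. Phys. **1**, 17 (1955).

[2] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

[3] R. Barnett, G. Refael, M. A. Porter, and H. P. Büchler, New J. Phys. **10**, 043030 (2008).

[4] P. Kuopanportti, J. A. M. Huhtamäki, and M. Möttönen, *Exotic vortex lattices in two-species Bose–Einstein condensates*, arXiv:1201.4974.

[5] P. Kuopanportti, N. V. Orlova, and M. V. Milošević, *Ground-state multiquantum vortices in rotating two-species superfluids*, arXiv:1504.02178.

[6] L. Mingarelli and R. Barnett, *Exotic vortex lattices in binary repulsive superfluids*, arXiv:1808.09747; see also *Equilibrium vortex lattices of a binary rotating atomic Bose–Einstein condensate with unequal atomic masses*, arXiv:1605.06206.

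[7] E. J. Mueller and T.-L. Ho, Phys. Rev. Lett. **88**, 180403 (2002).

[8] S. Luo and J. Wei, *A complete proof of Mueller–Ho conjecture*, arXiv:2610.12203.

[9] OpenAI, *An atomic certificate for triangular-lattice universal optimality* and *Universal optimality of the triangular lattice*, preprints (2026), github.com/openai/math.

[10] G. Di Fratta and V. V. Slastikov, *The triangular Abrikosov constant and the Thomas–Fermi Γ-limit of rotating Bose–Einstein condensates*, arXiv:2611.17543.

[11] Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.

[12] G. Di Fratta and V. V. Slastikov, *Vortex crystallization in rapidly rotating Bose–Einstein condensates I*, arXiv:2612.25476.

[13] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[14] G. Lasher, Phys. Rev. **140**, A523 (1965).

[15] W. G. Chambers, Phys. Rev. **140**, A135 (1965); F. H. Claro and G. H. Wannier, Phys. Rev. B **19**, 6068 (1979).

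[16] G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton University Press, 1989).

[17] F. Theil, Commun. Math. Phys. **262**, 209 (2006).
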